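\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{{p(x)}}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Viscosity and weak solutions: the Dini threshold]{Viscosity and weak solutions for the $\p$-Laplacian: the Dini threshold}
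\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J92, Secondary 35D40, 31C45, 35B60}

\begin{abstract}
We prove that viscosity supersolutions of the equation
\[
-\diver(\abs{Du}^{\p-2}Du)=0,\qquad 1<\p<\infty,
\]
are precisely the $\p$-superharmonic functions whenever the exponent is Dini continuous. Earlier results required $p\in C^1$. The condition is optimal: for every modulus of continuity that is not Dini, some exponent with that modulus admits a $C^1$ viscosity solution which is not a weak solution. As an application, Rad\'o's removability theorem extends to Dini exponents. We also show that it fails for log-H\"older continuous exponents, which answers a question of Juutinen, Lukkari, and Parviainen.
\end{abstract}

\maketitle

\section{Introduction}

Equations with nonstandard growth arise in models of electrorheological fluids and in image restoration. Much of their theory revolves around the question of how regular the growth has to be. Here we answer this question for the equivalence of two notions of solution to the $\p$-Laplace equation
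\begin{equation}\label{eq:main}
-\Delta_\p u:=-\diver(\abs{Du}^{\p-2}Du)=0 .
\end{equation}
Weak solutions are defined through integration by parts. Viscosity solutions are defined through touching test functions, and test functions with zero gradient at the point of contact are discarded. This last feature is what makes the equivalence useful in removability problems.

The equivalence is due to Ishii \cite{Ishii} for linear equations, and to Juutinen, Lindqvist, and Manfredi \cite{JLM} for a constant $p$; Julin and Juutinen \cite{JJ} later gave a proof by infimal convolution. Juutinen, Lukkari, and Parviainen \cite{JLP} proved that viscosity supersolutions of \eqref{eq:main} and $\p$-superharmonic functions coincide when $p\in C^1$; see also Forrest and Freeman \cite{FF}. Medina and Ochoa \cite{MO} added a right-hand side, again for $p\in C^1$. Siltakoski \cite{Sil} allowed Lipschitz exponents for the normalized $\p$-Laplacian, a different operator in which $Dp$ does not appear. To our knowledge, all results for \eqref{eq:main} assume $p\in C^1$, although the weak theory needs only log-H\"older continuity.

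We show that the equivalence holds for all exponents with modulus of continuity $\omega$ if and only if
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)}{r}\ud r<\infty ;
\end{equation}
see Theorems \ref{thm:main} and \ref{thm:sharp}. In particular, it holds for all H\"older continuous exponents. Our test functions are the $C^1$ functions $\vp$ with $D\vp\ne0$ for which $\Delta_\p\vp$ is continuous. This gives exactly the viscosity solutions of \cite{JLP} when $p\in C^1$, and the $L^m$-viscosity solutions in the sense of \cite{CCKS} when $p\in W^{1,m}$, $m>n$. The counterexample does not depend on the choice of test functions: it is a $C^1$ function which solves the equation classically wherever its gradient is nonzero.

It follows that a $C^1$ function which solves \eqref{eq:main} outside its zero set is a solution everywhere, provided that $p$ is Dini continuous. This Rad\'o type theorem was known for a constant $p$ \cite{Kil,JL} and for $p\in C^1$ \cite{JLP}. Whether it holds for merely continuous exponents was left open in \cite[Section 7]{JLP}. We show that it fails even for log-H\"older continuous exponents.

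The proofs in \cite{JLP,Sil,MO} compare the expanded operator at two nearby points, and this requires a derivative of $p$. We argue differently. An obstacle problem replaces a viscosity supersolution by a continuous function $w$ which is both a viscosity supersolution and a weak subsolution. The task is then to show that the nonnegative measure $\mu=\Delta_\p w$ is zero. The Dini condition implies that $\mu$ vanishes where $w$ is close to a nonconstant affine function. To handle the remaining set, we give a ball of radius $r$, on which $w$ has slope at most $\lambda$, the weight $r^{n-1}\lambda^{\p-1}$. This weight controls $\mu$. We prove that the support of $\mu$ in such a ball can be covered by smaller balls with half the total weight, and we iterate. No bound for the size of the critical set is needed.

Several tools are borrowed. Comparison with solutions of $\Delta_\p u=\eps$ comes from \cite{JLM,JLP}. The excess estimate in Lemma \ref{lem:excess} follows the freezing method of Acerbi and Mingione \cite{AM}; compare Ok \cite{Ok}, where gradient continuity is proved under a log-Dini condition. We use Evans's perturbed test functions \cite{Evans}, Simon's blow-up argument \cite{Simon}, and improvement of flatness as in Savin \cite{Savin}. Sobolev regularity of the flux was applied to critical sets by Lou \cite{Lou}. Our examples are related to Whitney's function \cite{Whitney}, to neutral inclusions in the theory of composites, and to Wolff's snowflakes \cite{Wolff}. We treat only the homogeneous equation \eqref{eq:main}.

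\tableofcontents

\section{Exponents, spaces, and known estimates}

Throughout, $\Om\subset\R^n$ is open and bounded, and $n\ge2$. A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The exponent $p\colon\R^n\to\R$ satisfies
\begin{equation}\label{eq:p}
1<p^-\le\p\le p^+<\infty,\qquad \abs{p(x)-p(y)}\le\omega(\abs{x-y}).
\end{equation}
The arguments are local, so it would be enough to assume this on compact subsets of $\Om$. Except in the counterexamples, \emph{we assume the Dini condition \eqref{eq:dini}}. Then
\begin{equation}\label{eq:log}
\omega(r)\log\frac1r\le2\int_r^{\sqrt r}\frac{\omega(t)}t\ud t\to0\qquad\text{as }r\to0,
\end{equation}
and in particular $p$ is log-H\"older continuous.

The space $W^{1,\p}(\Om)$ consists of the functions with $\abs u^\p+\abs{Du}^\p\in L^1(\Om)$, and $W_0^{1,\p}(\Om)$ is the closure of $C_0^\infty(\Om)$ in the Luxemburg norm. These spaces are reflexive, smooth functions are dense, and the Poincar\'e inequality holds; see \cite{DHHR}.

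We write $B_R=B(0,R)$, and $tB$ for the concentric dilate of a ball or a square. The mean of $f$ over $B$ is $(f)_B$, and
\[
E(f,B)=\big(\abs{f-(f)_B}^2\big)_B^{1/2}.
\]
For $s\in[p^-,p^+]$, let $A_s(\xi)=\abs\xi^{s-2}\xi$ and $V_s(\xi)=\abs\xi^{(s-2)/2}\xi$. Up to constants depending on $p^\pm$,
\begin{equation}\label{eq:mono}
(A_s(\xi)-A_s(\xi'))\cdot(\xi-\xi')\approx\abs{V_s(\xi)-V_s(\xi')}^2\approx(\abs\xi+\abs{\xi'})^{s-2}\abs{\xi-\xi'}^2 .
\end{equation}
Hence, if $\xi$ is a fixed vector field and $(A_{q_j}(\xi_j)-A_{q_j}(\xi))\cdot(\xi_j-\xi)\to0$ in $L^1$ for some exponents $q_j(y)\in[p^-,p^+]$, then $\xi_j\to\xi$ in measure.

Let $q$ be an exponent satisfying \eqref{eq:p}. We call $u$ a \emph{$Q$-minimizer} if
\[
\int_{\{\eta\ne0\}}\abs{Du}^{q(y)}\ud y\le Q\int_{\{\eta\ne0\}}\big(1+\abs{Du+D\eta}^{q(y)}\big)\ud y
\]
for all compactly supported $\eta\in W^{1,q(y)}$. Weak solutions of $\diver(aA_{q(y)}(Du))=g$, with $\frac12\le a\le2$ and $g$ bounded, have this property locally. To see this, write $g$ as the divergence of a bounded field and use Young's inequality. The next result is due to Fan and Zhao \cite{FZ}; see also \cite{AM,Zhikov}.

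\begin{theorem}\label{thm:qmin}
Let $u$ be a $Q$-minimizer in $B_1$ with $\osc_{B_1}u\le Q$ or $\int_{B_1}\abs{Du}^{q(y)}\ud y\le Q$. Then
\[
[u]_{C^\alpha(B_{1/2})}+\int_{B_{1/2}}\abs{Du}^{q(y)(1+\gamma)}\ud y\le C,
\]
where $\alpha,\gamma\in(0,1)$ and $C$ depend only on $n,p^\pm,\omega$, and $Q$.
\end{theorem}

By covering, similar bounds hold on compact subsets of any open set. We also need three facts about constant exponents. For (a), see \cite{DiB}; the power $s-1$ is reached from the power $s$ by the usual interpolation. Part (b) is in \cite[Theorem 6.4]{DSV}, and (c) is in \cite{CM}.

\begin{theorem}\label{thm:const}
There are $\beta\in(0,1)$ and $C$, depending only on $n$ and $p^\pm$, such that the following hold whenever $s\in[p^-,p^+]$ and $h$ is $s$-harmonic in a ball $B$ of radius $r$.
\begin{enumerate}
\item[(a)] $\sup_{\frac12B}\abs{Dh}+r^\beta[Dh]_{C^\beta(\frac12B)}\le C\min\big\{r^{-1}\osc_Bh,\ (\abs{Dh}^{s-1})_B^{1/(s-1)}\big\}$.
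\item[(b)] If $h\in W^{1,s}(B)$, then $E(V_s(Dh),tB)\le Ct^\beta E(V_s(Dh),B)$ for $0<t<1$.
\item[(c)] $A_s(Dh)\in W^{1,2}_\loc(B)$.
\end{enumerate}
\end{theorem}

We fix the constants
\begin{equation}\label{eq:constants}
\beta_0=\tfrac12\min\{\beta,1/(p^+-1)\},\qquad M=2+1/(p^--1).
\end{equation}

\section{Notions of solutions}

For $u\in W^{1,\p}_\loc(\Om)$, we regard $\Delta_\p u=\diver A_\p(Du)$ as a distribution. We call $u$ a \emph{weak supersolution}, \emph{subsolution}, or \emph{solution} if this distribution is nonpositive, nonnegative, or zero, respectively.

The Dirichlet problem for $\Delta_\p u=g\in L^\infty$ with Sobolev boundary values has a unique solution, and \eqref{eq:mono} gives the weak comparison principle. We always use the continuous representative of a solution. If $g=0$, the domain is smooth, and the data are continuous, then the solution is continuous up to the boundary \cite{AK}.

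\begin{definition}
A lower semicontinuous function $v\colon\Om\to(-\infty,\infty]$, finite almost everywhere, is \emph{$\p$-superharmonic} if the following holds. Whenever $D\Subset\Om$ is open and $h\in C(\ol D)$ is a weak solution in $D$ with $h\le v$ on $\partial D$, we have $h\le v$ in $D$. A function $u$ is \emph{$\p$-subharmonic} if $-u$ is $\p$-superharmonic.
\end{definition}

\begin{theorem}[{\cite[Section 6]{HHKLM}}]\label{thm:pot}
Let $p$ be log-H\"older continuous. Continuous weak supersolutions are $\p$-superharmonic, and locally bounded $\p$-superharmonic functions are weak supersolutions.
\end{theorem}

When $p$ is not differentiable, $\Delta_\p$ cannot be evaluated pointwise on all smooth functions. We therefore test with the functions on which it can be evaluated.

\begin{definition}\label{def:visc}
A \emph{test function at $x_0$} is a function $\vp$ with $D\vp(x_0)\ne0$ such that, in a neighborhood of $x_0$, $\vp$ is of class $C^1$ and $\Delta_\p\vp$ is a continuous function.

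A lower semicontinuous function $v\colon\Om\to(-\infty,\infty]$, finite almost everywhere, is a \emph{viscosity supersolution} if
\[
-\Delta_\p\vp(x_0)\ge0
\]
whenever $\vp$ is a test function at $x_0$ and $v-\vp$ has a finite local minimum at $x_0$. We call $u$ a \emph{viscosity subsolution} if $-u$ is a viscosity supersolution, and a \emph{viscosity solution} if it is both.
\end{definition}

If $p$ has a weak gradient and $D\vp\ne0$, the operator expands as
\begin{equation}\label{eq:expand}
\begin{split}
\Delta_\p\vp&=\tr\big(\mathbb A(x,D\vp)D^2\vp\big)+b(x,D\vp),\\
\mathbb A(x,\xi)&=D_\xi A_\p(\xi),\qquad b(x,\xi)=\log\abs\xi\,A_\p(\xi)\cdot Dp(x).
\end{split}
\end{equation}
The definition in \cite{JLM,JLP} uses this formula with $\vp\in C^2$. There the contact is taken to be strict and global, which makes no difference for $C^2$ test functions. We check that our definition extends theirs.

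\begin{proposition}\label{prop:consistent}
{\rm(a)} If $p\in W^{1,m}_\loc$ and $n<m<\infty$, then every test function at $x_0$ belongs to $W^{2,m}$ near $x_0$.

{\rm(b)} If $p\in C^1$, then Definition \ref{def:visc} is unchanged if only $C^2$ test functions are used.
\end{proposition}

\begin{proof}
Let $\vp$ be a test function and $g=\Delta_\p\vp$. Near $x_0$, the difference quotients $z_h$ of $\vp$ are bounded and solve $\diver(\mathbb A_hDz_h)=\diver F_h$. The matrices $\mathbb A_h$ are uniformly elliptic and equicontinuous. The fields $F_h$ are bounded in $L^m$, since they are controlled by $\sup\abs g$ and the difference quotients of $p$. The interior $W^{1,m}$ estimate for linear equations gives (a).

For (b), let $v$ pass the test with $C^2$ functions. Suppose that $v-\vp$ attains its minimum over a small closed ball $\ol B$ at the center $x_0$, and that $g>0$ on $\ol B$. By (a) we have $\vp\in W^{2,m}\subset C^{1,1-n/m}$, where we take $m>2n$. Let $\rho_\eps$ be a standard mollifier and put $\vp_\eps=\vp*\rho_\eps-\eps\abs{x-x_0}^2$. Since $\vp*\rho_\eps-\vp=o(\eps)$ uniformly, $v-\vp_\eps$ has a local minimum in $B$ for small $\eps$.

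The function $g_1=g-b(\cdot,D\vp)$ is continuous and equals $\tr(\mathbb A(\cdot,D\vp)D^2\vp)$ almost everywhere. Thus
\[
\abs{\tr(\mathbb A(\cdot,D\vp_\eps)D^2\vp_\eps)-g_1*\rho_\eps}\le C\eps+C\eps^{1-n/m}\,\abs{D^2\vp}*\rho_\eps\le C\eps^{1-2n/m}.
\]
Hence $\Delta_\p\vp_\eps\to g>0$ uniformly on $\ol B$, a contradiction.
\end{proof}

For a constant exponent $s$, we shall use the theorem of \cite{JLM}: continuous viscosity solutions, defined with $C^2$ test functions, are $s$-harmonic.

\section{Equivalence under the Dini condition}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p$ satisfy \eqref{eq:p} and \eqref{eq:dini}. Then the viscosity supersolutions of \eqref{eq:main} are precisely the $\p$-superharmonic functions.
\end{theorem}

Combining this with Theorem \ref{thm:pot}, we obtain the first part of the next corollary. The second part follows because a test function can touch a $C^1$ function $u$ only where $Du\ne0$.

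\begin{corollary}\label{cor:equiv}
For Dini continuous $p$, viscosity solutions and weak solutions of \eqref{eq:main} coincide. In particular, if $u\in C^1(\Om)$ is a weak solution in $\{Du\ne0\}$, then it is a weak solution in $\Om$.
\end{corollary}

The hypothesis cannot be weakened. The following theorem is proved in Section \ref{sec:sharp}.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus for which \eqref{eq:dini} fails, and let $1<\bar p<\infty$. There are a log-H\"older continuous exponent $p$ with modulus $\omega$, as uniformly close to $\bar p$ as we wish, and a function $u\in C^1(\R^n)$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\{Du=0\}$ has measure zero. Outside this set, $u$ and $p$ are smooth and $\Delta_\p u=0$.
\item[(b)] In $(-3,3)^n$, the function $u$ is a viscosity solution but not a weak solution.
\end{enumerate}
Consequently, $u$ or $-u$ is a viscosity supersolution that is not $\p$-superharmonic.
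\end{theorem}

We begin the \emph{proof of Theorem \ref{thm:main}}. Let $v$ be $\p$-superharmonic. Suppose that $\vp\in C^1$ satisfies $D\vp(x_0)\ne0$, $\vp(x_0)=v(x_0)$, and
\begin{equation}\label{eq:strict}
\vp\le v,\qquad \Delta_\p\vp\ge\eps>0
\end{equation}
near a closed ball $\ol B$ centered at $x_0$, the last inequality in the sense of distributions. Let $h$ be the weak solution of \eqref{eq:main} in $B$ with boundary values $\vp$. Then $\vp\le h\le v$, so $h(x_0)=\vp(x_0)$ and $\osc_{B(x_0,r)}h\ge cr$ for small $r$. By Lemma \ref{lem:steep} below, $h$ is $C^1$ near $x_0$, and thus $Dh(x_0)=D\vp(x_0)\ne0$. The function $z=h-\vp\ge0$ therefore satisfies a uniformly elliptic linear inequality $\diver(\mathbb BDz)\le-\eps$ near $x_0$. Since $z(x_0)=0$, the strong minimum principle gives $z\equiv0$ near $x_0$, which is impossible. Hence $v$ is a viscosity supersolution.

The converse rests on two propositions, proved in Sections \ref{sec:obstacle} and \ref{sec:critical}. We say that $w\in C(G)$ is \emph{H\"older at all scales} if there are $\alpha\in(0,1)$ and $C_*$ such that
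\begin{equation}\label{eq:holder}
\min\{d_B(x),d_B(y)\}^\alpha\,\frac{\abs{w(x)-w(y)}}{\abs{x-y}^\alpha}\le C_*\big(\osc_Bw+R^{M+1}\big)
\end{equation}
for all balls $B\Subset G$ of radius $R\le1$ and all distinct $x,y\in B$. Here $d_B=\dist(\cdot,\partial B)$.

\begin{proposition}\label{prop:obstacle}
Let $v$ be a viscosity supersolution in $\Om$, let $G\Subset\Om$ be open, and let $h\in W^{1,\p}(G)\cap C(\ol G)$ satisfy $h<v$ on $\partial G$. Then there is a bounded function $w\in C(G)$, with $w\le v$ and $w-h\in W^{1,\p}_0(G)$, which is a weak subsolution, a viscosity supersolution, and H\"older at all scales.
\end{proposition}

\begin{proposition}\label{prop:critical}
If a bounded function $w\in C(G)$ is a weak subsolution, a viscosity supersolution, and H\"older at all scales, then it is a weak solution.
\end{proposition}

Now let $v$ be a viscosity supersolution, and let $h\in C(\ol D)$ be a weak solution in $D\Subset\Om$ with $h\le v$ on $\partial D$. For $\delta>0$, the set $\{x\in\ol D\colon h-\delta\ge v\}$ is a compact subset of $D$. Choose an open set $G\Subset D$ containing it. The two propositions yield a weak solution $w\le v$ in $G$ with the Sobolev boundary values $h-\delta$. By uniqueness, $w=h-\delta$. Thus $h-\delta\le v$ in $D$, and letting $\delta\to0$ proves Theorem \ref{thm:main}.

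We record two further consequences. The first involves only the pointwise expression \eqref{eq:expand}, and it covers Lipschitz exponents.

\begin{corollary}
Let $p\in W^{1,m}_\loc$, $n<m<\infty$. A lower semicontinuous function $v\colon\Om\to(-\infty,\infty]$, finite almost everywhere, is $\p$-superharmonic if and only if
\[
\essliminf_{x\to x_0}\Delta_\p\vp(x)\le0
\]
whenever $\vp\in W^{2,m}$ near $x_0$, $D\vp(x_0)\ne0$, and $v-\vp$ has a finite local minimum at $x_0$.
\end{corollary}

\begin{proof}
Such an exponent is locally H\"older continuous. Necessity was shown in the argument following \eqref{eq:strict}. Sufficiency follows from Proposition \ref{prop:consistent}(a) and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Let $p$ be Dini continuous, let $u$ be a viscosity subsolution, and let $v$ be a viscosity supersolution in $\Om$. Suppose that $\limsup_{x\to z}(u-v)(x)\le0$ for every $z\in\partial\Om$. Then $u\le v$ in $\Om$.
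\end{corollary}

\begin{proof}
For $\delta>0$, enclose the compact set $\{u\ge v+\delta\}$ in a smooth open set $G\Subset\Om$. Choose a smooth function lying between $u$ and $v+\delta$ on $\partial G$, and let $h$ be the weak solution with these boundary values. Theorem \ref{thm:main} gives $u\le h\le v+\delta$ in $G$. Let $\delta\to0$.
\end{proof}

\section{Four lemmas for weak solutions}

A \emph{rescaling} of $u$ with parameters $(x_0,r,\lambda)$, where $0<r\le1$ and $\lambda>0$, is a function
\[
\tilde u(y)=\frac{u(x_0+ry)-c}{\lambda r},\qquad c\in\R.
\]
The equation $\Delta_\p u=g$ becomes
\begin{equation}\label{eq:rescaled}
\diver\big(a(y)A_{q(y)}(D\tilde u)\big)=\tilde g,
\end{equation}
where
\[
q(y)=p(x_0+ry),\qquad a(y)=\lambda^{q(y)-q(0)},\qquad \tilde g(y)=r\lambda^{1-p(x_0)}g(x_0+ry).
\]
The exponent $q$ satisfies \eqref{eq:p}. With
\[
\theta(r,\lambda)=\omega(r)(1+\abs{\log\lambda}),
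\]
we have $\abs{q-q(0)}+\abs{\log a}\le R\,\theta(r,\lambda)$ in $B_R$ for $R\ge1$.

We call $(x_j,r_j,\lambda_j)$ a \emph{blow-up sequence with exponent $s$} if $r_j\to0$, $\theta(r_j,\lambda_j)\to0$, and $p(x_j)\to s$. In that case $a_j\to1$ and $q_j\to s$ locally uniformly. By \eqref{eq:log}, every sequence with $r_j\to0$ and $\abs{\log\lambda_j}\le C\log(1/r_j)$ contains a blow-up sequence.

In the first two lemmas, $u$ is a weak solution of $\Delta_\p u=g$ in $B(x_0,2r)$, with $\abs g\le g_0$ and $r\le1$. We write
\[
W=V_\p(Du),\qquad \eta(r,\lambda)=\theta(r,\lambda)+\big(g_0r\lambda^{1-p(x_0)}\big)^{1/2}.
\]
The constants depend only on $n$, $p^\pm$, and $\omega$.

\begin{lemma}\label{lem:excess}
There are $\tau\in(0,\frac18]$, $\eps_0>0$, and $C$ with the following property. If $B=B(x_0,r)$, $(\abs W^2)_B\le\lambda^{p(x_0)}$, and $\eta(r,\lambda)\le\eps_0$, then
\[
E(W,\tau B)\le\tfrac14E(W,B)+C\eta(r,\lambda)\lambda^{p(x_0)/2}.
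\]
\end{lemma}

\begin{proof}
Rescale with parameters $(x_0,r,\lambda)$, keep the notation $u$ for the rescaled function, and put $s=p(x_0)$. The field $\lambda^{-s/2}W$ becomes $\tilde W=a^{1/2}V_{q(y)}(Du)$, and $\abs{\tilde g}\le\eta^2$. For small $\eps_0$, Theorem \ref{thm:qmin} gives
\[
\int_{B_{1/2}}\abs{Du}^{s+\gamma/2}\ud y\le C.
\]
Fix $\sigma>0$ with $\sigma\max\{2,p^-/(p^--1)\}\le\gamma/2$. Write $aA_q(Du)=bA_s(Du)$, where $b=a\abs{Du}^{q-s}$, and $b=1$ where $Du=0$. Since $\abs{\log b}\le\theta(1+\abs{\log\abs{Du}})$, we have, for $\eps_0\le\sigma/2$,
\begin{equation}\label{eq:b}
\abs{b-1}\le C\theta\big(\abs{Du}^\sigma+\abs{Du}^{-\sigma}\big).
\end{equation}
In particular $bA_s(Du)\in L^{s/(s-1)}(B_{1/2})$, so \eqref{eq:rescaled} may be tested with functions in $W_0^{1,s}(B_{1/2})$.

Let $h$ be the $s$-harmonic function with $u-h\in W^{1,s}_0(B_{1/2})$, and put $S=\abs{Du}+\abs{Dh}$. Then $\int S^s\le C$; here and below the integrals are over $B_{1/2}$. Test both equations with $u-h$. Using \eqref{eq:mono} and Poincar\'e's inequality, we get
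\begin{align*}
\int\abs{V_s(Du)-V_s(Dh)}^2
&\le C\int\abs{b-1}\abs{Du}^{s-1}\abs{Du-Dh}+C\eta^2\\
&\le C\int\abs{b-1}\abs{Du}^{s-1}S^{(2-s)/2}\abs{V_s(Du)-V_s(Dh)}+C\eta^2 .
\end{align*}
The quantity $\abs{Du}^{2(s-1\pm\sigma)}S^{2-s}$ is at most $\abs{Du}^{s\pm2\sigma}$ if $s\ge2$. If $s<2$, Young's inequality bounds it by $S^s+\abs{Du}^{s\pm\sigma s/(s-1)}$. In both cases its integral is bounded. By \eqref{eq:b} and absorption,
\[
\|V_s(Du)-V_s(Dh)\|_{L^2(B_{1/2})}\le C\eta .
\]
Moreover, $\abs{\tilde W-V_s(Du)}\le\abs{b-1}\abs{Du}^{s/2}$, and this has $L^2$ norm at most $C\theta$. Theorem \ref{thm:const}(b) now gives
\[
E(\tilde W,B_\tau)\le C\tau^\beta E(\tilde W,B_1)+C\tau^{-n/2}\eta .
\]
Choose $\tau\le\frac18$ so that $C\tau^\beta\le\frac14$.
\end{proof}

The next lemma is the only place where we need the full strength of \eqref{eq:dini}, rather than \eqref{eq:log}.

\begin{lemma}\label{lem:epsreg}
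There is $\eps_1>0$ with the following property. Let $B=B(x_0,r)$, $r\le\eps_1$, $(W)_B\ne0$, and $\lambda=(2\abs{(W)_B})^{2/p(x_0)}$. If
\begin{equation}\label{eq:small}
\frac{E(W,B)}{\abs{(W)_B}}+\eta(r,\lambda)<\eps_1,
\end{equation}
then $u$ is $C^1$ near $x_0$ and $Du(x_0)\ne0$.
\end{lemma}

\begin{proof}
Put $r_k=\tau^kr$, $W_k=(W)_{\tau^kB}$, $\lambda_k=(2\abs{W_k})^{2/p(x_0)}$, and
\[
e_k=\frac{E(W,\tau^kB)}{\abs{W_k}},\qquad L_k=1+\abs{\log\lambda_k},\qquad G_k=\big(g_0r_k\lambda_k^{1-p(x_0)}\big)^{1/2}.
\]
We prove by induction that
\begin{equation}\label{eq:ind}
W_k\ne0,\qquad e_k\le\tfrac14\tau^{n/2},\qquad L_k\le2L_0,\qquad G_k\le2^{-k}G_0 .
\end{equation}
Assume this up to the index $k$. For $i\le k$ we have
\[
\eta_i:=\eta(r_i,\lambda_i)\le2L_0\omega(r_i)+2^{-i}G_0\le2\eps_1
\]
and
\[
\abs{W_{i+1}-W_i}\le\tau^{-n/2}e_i\abs{W_i}\le\tfrac14\abs{W_i}.
\]
Since $e_i\le1$, Lemma \ref{lem:excess} applies with $\lambda_i$. Therefore
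\[
e_{i+1}\le\tfrac13e_i+C\eta_i,\qquad \abs{L_{i+1}-L_i}\le Ce_i,\qquad G_{i+1}^2\le\tau(\tfrac43)^2G_i^2\le\tfrac14G_i^2 .
\]
Summing the first two inequalities gives
\[
L_{k+1}-L_0\le C\sum_{i\le k}e_i\le C\eps_1+CL_0\sum_{i=0}^\infty\omega(\tau^i\eps_1).
\]
By \eqref{eq:dini}, the last series tends to zero with $\eps_1$. As $L_0\ge1$, this proves \eqref{eq:ind} for $k+1$, provided that $\eps_1$ is small.

Condition \eqref{eq:small} persists when the center moves in a small neighborhood of $x_0$. In this neighborhood, the estimates above show that $\abs{W_k}$ is bounded above and away from zero, and that $\sum e_k$ converges uniformly. The means $W_k$ depend continuously on the center, so they converge uniformly to a continuous nonvanishing field. This field equals $W$ almost everywhere. Hence $Du=\abs W^{2/\p-1}W$ is continuous and nonzero near $x_0$.
\end{proof}

\begin{lemma}\label{lem:limit}
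Let $\tilde u_j$ be rescalings, along a blow-up sequence with exponent $s$, of weak solutions of $\Delta_\p u_j=g_j$. Assume that $\tilde u_j\to h$ locally uniformly in an open set $U$, and that the functions $\tilde g_j$ are uniformly bounded.
\begin{enumerate}
\item[(a)] If $\tilde g_j\to0$ uniformly, then $h$ is $s$-harmonic.
\item[(b)] If $h$ is $C^1$ near $y_0$ and $Dh(y_0)\ne0$, then there is a neighborhood of $y_0$ in which, for all large $j$, $\tilde u_j$ is $C^1$ and $D\tilde u_j\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $U'\Subset U$. By Theorem \ref{thm:qmin}, the gradients $D\tilde u_j$ are bounded in $L^{s+\gamma'}(U')$ for some $\gamma'>0$ and large $j$. Hence they converge weakly in this space to $Dh$. Test \eqref{eq:rescaled} with $\zeta(\tilde u_j-h)$, where $0\le\zeta\in C_0^\infty(U')$, to find that
\[
\int\zeta a_jA_{q_j}(D\tilde u_j)\cdot(D\tilde u_j-Dh)\ud y\to0 .
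\]
The same holds with $A_{q_j}(Dh)$ in place of $A_{q_j}(D\tilde u_j)$, because $a_jA_{q_j}(Dh)\to A_s(Dh)$ in $L^{s/(s-1)}(U')$. By \eqref{eq:mono}, $D\tilde u_j\to Dh$ locally in measure. Vitali's theorem then gives
\[
a_jA_{q_j}(D\tilde u_j)\to A_s(Dh)\ \text{ in }L^1_\loc,\qquad
\tilde W_j:=a_j^{1/2}V_{q_j}(D\tilde u_j)\to V_s(Dh)\ \text{ in }L^2_\loc .
\]
The first convergence proves (a).

For (b), take a small $\rho>0$. By the second convergence, for all large $j$ and all $y\in B(y_0,\rho)$, the mean of $\tilde W_j$ over $B(y,\rho)$ is comparable to $\abs{V_s(Dh(y_0))}$ in length, and the ratio in \eqref{eq:small} is less than $\eps_1/2$. Consider $u_j$ in the ball $B(x_j+r_jy,\rho r_j)$. The number $\lambda$ of Lemma \ref{lem:epsreg} satisfies $C^{-1}\le\lambda/\lambda_j\le C$ for large $j$, with $C$ independent of $\rho$. Therefore
\[
\eta(\rho r_j,\lambda)\le C\theta(r_j,\lambda_j)+C(\rho\sup\abs{\tilde g_j})^{1/2}.
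\]
This is less than $\eps_1/2$ if $\rho$ is small and $j$ is large, and Lemma \ref{lem:epsreg} applies.
\end{proof}

\begin{lemma}\label{lem:steep}
Let $u$ be a weak solution of $\Delta_\p u=g\in L^\infty$ near $x_0$. If
\[
\limsup_{r\to0}r^{-1-\beta_0}\osc_{B(x_0,r)}u=\infty,
\]
then $u$ is $C^1$ near $x_0$ and $Du(x_0)\ne0$.
\end{lemma}

\begin{proof}
Let $N(r)=r^{-1-\beta_0}\osc_{B(x_0,r)}u$. Fix a small $R_0$, and let $r_j$ maximize $N$ over $[1/j,R_0]$. Then $N(r_j)\to\infty$ and $r_j\to0$. The numbers $\lambda_j=N(r_j)r_j^{\beta_0}$ lie in $[r_j^{\beta_0},C/r_j]$ for large $j$. Thus $(x_0,r_j,\lambda_j)$ is a blow-up sequence with exponent $s=p(x_0)$, and $\tilde g_j\to0$ uniformly by \eqref{eq:constants}. The rescalings with $\tilde u_j(0)=0$ satisfy
\[
\osc_{B_1}\tilde u_j=1,\qquad \osc_{B_R}\tilde u_j\le R^{1+\beta_0}\quad\text{for }1\le R\le R_0/r_j .
\]
By Theorem \ref{thm:qmin} and Lemma \ref{lem:limit}(a), a subsequence converges locally uniformly to a nonconstant entire $s$-harmonic function $h$. Theorem \ref{thm:const}(a) gives $[Dh]_{C^\beta(B_{R/2})}\le CR^{\beta_0-\beta}$, which tends to zero as $R\to\infty$. So $h$ is affine, and Lemma \ref{lem:limit}(b) completes the proof.
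\end{proof}

\section{The obstacle problem}\label{sec:obstacle}

Before proving Proposition \ref{prop:obstacle}, we show that the viscosity inequality survives a blow-up. The point is that there are enough test functions.

\begin{lemma}\label{lem:stab}
Let $\tilde v_j$ be rescalings of viscosity supersolutions along a blow-up sequence with exponent $s$. Suppose that, in a neighborhood of $y_0$, we have $\tilde v_j\ge u_j$, where $u_j$ converges uniformly to a continuous function $u$. Suppose also that $\tilde v_j(y_j)=u_j(y_j)$ for some $y_j\to y_0$. If $\phi\in C^2$, $D\phi(y_0)\ne0$, and $u-\phi$ has a local minimum at $y_0$, then $\Delta_s\phi(y_0)\le0$.
\end{lemma}

\begin{proof}
Assume that $\Delta_s\phi(y_0)>0$. After subtracting $\abs{y-y_0}^4$ from $\phi$, we may suppose that the minimum is strict. Take a ball $B$ centered at $y_0$ such that $D\phi\ne0$ and $\Delta_s\phi>0$ on $\ol B$. Let $\phi_j$ solve
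\[
\diver(a_jA_{q_j}(D\phi_j))=\Delta_s\phi\quad\text{in }B,\qquad \phi_j-\phi\in W_0^{1,q_j(y)}(B).
\]
Testing with $\phi_j-\phi$ shows first that $\int_B\abs{D\phi_j}^{q_j}$ is bounded, and then that
\begin{multline*}
\int_Ba_j\big(A_{q_j}(D\phi_j)-A_{q_j}(D\phi)\big)\cdot(D\phi_j-D\phi)\\
=\int_B\big(A_s(D\phi)-a_jA_{q_j}(D\phi)\big)\cdot(D\phi_j-D\phi)\to0 .
\end{multline*}
Thus $D\phi_j\to D\phi$ in measure, and $\phi_j\to\phi$ in $W^{1,1}(B)$. By Theorem \ref{thm:qmin}, $\phi_j\to\phi$ locally uniformly.

By Lemma \ref{lem:limit}(b), the functions $\phi_j$ are $C^1$ with nonzero gradient in a fixed smaller ball around $y_0$. For large $j$, the function $\tilde v_j-\phi_j$ has a local minimum in that ball. In the original variables, $\phi_j$ becomes a test function with a positive $\p$-Laplacian. This contradicts Definition \ref{def:visc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstacle}]
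A test function cannot touch a constant, so $\min\{v,1+\max h\}$ is also a viscosity supersolution. We may therefore assume that $v$ is bounded above. Choose $G\Subset G'\Subset\Om$, and define
\[
\psi_L(x)=\min_{y\in\ol{G'}}\big(v(y)+L\abs{x-y}\big),\qquad x\in\ol G .
\]
These functions are $L$-Lipschitz and increase to $v$ as $L\to\infty$. A minimizing point satisfies $\abs{x-y}\le C/L$.

For large $L$ we have $\psi_L>h$ on $\partial G$. Hence the class
\[
\{u\colon u-h\in W^{1,\p}_0(G),\ u\le\psi_L\}
\]
contains $\min\{h,\psi_L\}$. Let $w_L$ minimize $\int_G\abs{Du}^\p/\p\ud x$ in this class. Then $w_L$ is a weak subsolution. The functions $w_L$ are uniformly bounded, by truncation. They are also bounded in $W^{1,\p}(G)$, because the classes increase with $L$.

Rescale $w_L$ with parameters $(x_0,r,1/r)$, where $r\le1/L$ is small. The rescaled obstacle $\tilde\psi$ is $1$-Lipschitz. Comparing $\tilde w_L$ with $\min\{\tilde w_L+\eta,\tilde\psi\}$ shows that $\tilde w_L$ is a $Q$-minimizer, with $Q$ independent of $L$. By Theorem \ref{thm:qmin}, $w_L\in C^\alpha_\loc(G)$ with $\alpha\in(0,1)$ independent of $L$. In particular, $w_L$ is a weak solution in the open set $\{w_L<\psi_L\}$.

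We claim that $w_L$ satisfies \eqref{eq:holder} with one constant $C_*$ for all large $L$. If not, there are $L_j\to\infty$ and balls $B^j\Subset G$ of radii $R_j\le1$ such that, for $w_j=w_{L_j}$, the supremum $S_j<\infty$ of the left side of \eqref{eq:holder} satisfies
\[
S_j>j\big(\osc_{B^j}w_j+R_j^{M+1}\big).
\]
Choose $x_j,x_j'\in B^j$ at which at least half of the supremum is attained. Let $d_j$ be the smaller of their distances to $\partial B^j$, and put
\[
r_j=\abs{x_j-x_j'},\qquad \lambda_j=\abs{w_j(x_j)-w_j(x_j')}/r_j .
\]
Then $\lambda_jr_j\ge\frac12S_j(r_j/d_j)^\alpha$. It follows that $(d_j/r_j)^\alpha\ge j/2$, and that $r_j^M\le\lambda_j\le C/r_j$ for $j\ge2$. We may thus assume that $(x_j,r_j,\lambda_j)$ is a blow-up sequence with some exponent $s$. The rescalings with $\tilde w_j(0)=0$ have $C^\alpha$ seminorm at most $4$ in the ball of radius $d_j/(2r_j)$, and $\abs{\tilde w_j}=1$ at some point of $\partial B_1$. A subsequence converges locally uniformly to a nonconstant function $u$ with $[u]_{C^\alpha(\R^n)}\le4$.

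We show that $u$ is $s$-harmonic. By the implication of Theorem \ref{thm:main} already proved, each $-w_j$ is a viscosity supersolution. Lemma \ref{lem:stab} then shows that $u$ is a viscosity subsolution of $\Delta_su=0$. To check the other inequality at a point $y_0$, pass to a subsequence for which one of the following cases occurs.

In the first case, a fixed neighborhood of $y_0$ contains no rescaled points of $\{w_j=\psi_{L_j}\}$. There $w_j$ is a weak solution, and Lemma \ref{lem:stab} applies to $\tilde w_j$.

In the second case, $w_j=\psi_{L_j}$ at points $\xi_j=x_j+r_jy_j$ with $y_j\to y_0$. Let $\xi_j+z_j$ be a minimizing point in the definition of $\psi_{L_j}(\xi_j)$. Then $z_j\to0$, and for large $j$
\[
w_j\le v(\cdot+z_j)+L_j\abs{z_j}\quad\text{in }G,\qquad\text{with equality at }\xi_j .
\]
After rescaling, the right side is a rescaling of $v$ along $(x_j+z_j,r_j,\lambda_j)$. This is again a blow-up sequence with exponent $s$, so Lemma \ref{lem:stab} applies.

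By \cite{JLM}, $u$ is $s$-harmonic in $\R^n$. It grows sublinearly, so it is constant by Theorem \ref{thm:const}(a). This contradiction proves the claim.

Consequently, a subsequence of $w_L$ converges locally uniformly, and weakly in $W^{1,\p}(G)$, to a bounded function $w\le v$. It satisfies \eqref{eq:holder}, and $w-h\in W^{1,\p}_0(G)$. Locally uniform limits preserve $\p$-subharmonicity, so $w$ is a weak subsolution by Theorem \ref{thm:pot}.

It remains to see that $w$ is a viscosity supersolution. If $w(x_0)=v(x_0)$, a test function touching $w$ from below at $x_0$ also touches $v$. If $w(x_0)<v(x_0)$, then $w(x_0)<\psi_{L_0}(x_0)$ for some $L_0$. Hence $w_L<\psi_L$ in a fixed neighborhood of $x_0$ for all large $L$ in the subsequence. In that neighborhood $w$ is a uniform limit of weak solutions. It is therefore $\p$-superharmonic, and so a viscosity supersolution.
\end{proof}

\section{The critical set}\label{sec:critical}

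Proposition \ref{prop:critical} depends on the following covering lemma for constant exponents. The critical set in the lemma is allowed to have interior points.

\begin{lemma}\label{lem:cover}
Let $h$ be $s$-harmonic in $B_4$, where $s\in[p^-,p^+]$, and put $Z=\{y\in\ol{B_1}\colon Dh(y)=0\}$. For every sufficiently small $\rho>0$, there are finitely many points $z_i\in Z$ such that the balls $B(z_i,\rho)$ cover $Z$ and the numbers
\[
\kappa_i=\rho^{-1}\osc_{B(z_i,4\rho)}h+\rho^M
\]
satisfy $\kappa_i\le1$ and $\sum_i\rho^{n-1}\kappa_i^{s-1}\le\frac14$.
\end{lemma}

\begin{proof}
Let $F=A_s(Dh)$, $z\in Z$, and $B=B(z,8\rho)$. Since $Dh(z)=0$, Theorem \ref{thm:const}(a) gives $\sup_{tB}\abs F\le Ct^{\beta(s-1)}(\abs F)_B$ for $t\le\frac12$. Therefore
\[
(\abs F)_B\le\abs{(F)_B}+(\abs{F-(F)_B})_B\le Ct^{\beta(s-1)}(\abs F)_B+2t^{-n}(\abs{F-(F)_B})_B .
\]
Choose $t$ small and absorb the first term on the right. Theorem \ref{thm:const}(c) and Poincar\'e's inequality then give
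\[
\rho^{n-1}\big(\rho^{-1}\osc_{B(z,4\rho)}h\big)^{s-1}\le C\rho^{n-1}(\abs F)_B\le C\int_B\abs{DF}\ud y .
\]
Let $\{z_i\}$ be a maximal $\rho$-separated subset of $Z$. It has at most $C\rho^{-n}$ points, and the balls $B(z_i,8\rho)$ have bounded overlap. Hence
\[
\sum_i\rho^{n-1}\kappa_i^{s-1}\le C\int_{\{\dist(\cdot,Z)<8\rho\}}\abs{DF}\ud y+C\rho^{M(s-1)-1}.
\]
Both terms tend to zero with $\rho$, because $DF=0$ almost everywhere on $\{F=0\}$ and $M(s-1)>1$. Finally, $\kappa_i\le C\rho^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
The distribution $\mu=\Delta_\p w$ is a nonnegative measure, and we must show that $\mu=0$. We use the following compactness property twice. Suppose that $R\ge1$ is fixed, $B(x_j,Rr_j)\Subset G$, and
\[
r_j\to0,\qquad r_j^M\le\lambda_j\le r_j^{-M},\qquad \osc_{B(x_j,Rr_j)}w\le C\lambda_jr_j .
\]
Then a subsequence of $(x_j,r_j,\lambda_j)$ is a blow-up sequence with some exponent $s$, and the rescalings with $\tilde w_j(0)=0$ converge locally uniformly in $B_R$ to an $s$-harmonic function. Indeed, \eqref{eq:holder} gives equicontinuity. Lemma \ref{lem:stab}, applied to $w$ and $-w$, and \cite{JLM} identify the limit.

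\smallskip
\emph{Step 1: flatness persists.}
Let $h$ be $s$-harmonic in $B_1$, and suppose that $\osc_{B_1}(h-e\cdot y)\le\delta$ for a unit vector $e$. If $\delta=\delta(n,p^\pm)\in(0,\frac12)$ is small, then Theorem \ref{thm:const}(a) and interpolation give $\abs{Dh-e}\le\frac12$ in $B_{1/2}$. In this ball, $h-e\cdot y$ solves a uniformly elliptic linear equation in divergence form with $C^\beta$ coefficients. The Schauder estimate gives $[Dh]_{C^\beta(B_{1/4})}\le C\delta$. We can therefore fix $\sigma=\sigma(n,p^\pm)\le\frac14$ such that $\sigma^{\beta_0}<\frac12$ and
\begin{equation}\label{eq:flath}
\osc_{B_\sigma}(h-Dh(0)\cdot y)\le\tfrac14\delta\sigma .
\end{equation}

Call $B(x,r)\Subset G$ \emph{flat with slope $\xi$} if
\[
r^M\le\abs\xi\le r^{-M}\qquad\text{and}\qquad\osc_{y\in B(x,r)}(w(y)-\xi\cdot y)\le\delta\abs\xi r .
\]
There is $r_*>0$ such that, whenever $B(x,r)$ is flat with slope $\xi$ and $r\le r_*$, the ball $B(x,\sigma r)$ is flat with a slope $\xi'$ satisfying $\abs{\xi'}\ge\abs\xi/2$. Otherwise, we apply the compactness property to a sequence of counterexamples, with $\lambda_j=\abs{\xi_j}$ and $R=1$. The limit $h$ satisfies \eqref{eq:flath} and $\frac12\le\abs{Dh(0)}\le\frac32$. Then $\xi'=\lambda_jDh(0)$ works for large $j$, a contradiction.

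By iteration, the center $x$ of such a ball satisfies
\[
w(x)-\inf_{B(x,\sigma^kr)}w\ge(1-\delta)2^{-k}\abs\xi\sigma^kr\qquad\text{for all }k .
\]
Since $\sigma^{\beta_0}<\frac12$, we conclude that
\begin{equation}\label{eq:steep}
\limsup_{t\to0}t^{-1-\beta_0}\Big(w(x)-\inf_{B(x,t)}w\Big)=\infty .
\end{equation}

\smallskip
\emph{Step 2: if \eqref{eq:steep} holds at every point of a ball $B\Subset G$, then $\mu(B)=0$.}
For $\eps\ge0$, let $h_\eps$ solve $\Delta_\p h_\eps=\eps$ in $B$ with boundary values $w$. Then $h_0\in C(\ol B)$, and the comparison principle gives $w\le h_0$ and $h_\eps\le h_0$.

Suppose that $\eps>0$ and $h_\eps>w$ somewhere. Then $h_\eps-w$ attains its maximum at some $x\in B$, and
\[
\osc_{B(x,t)}h_\eps\ge w(x)-\inf_{B(x,t)}w\qquad\text{for small }t .
\]
By \eqref{eq:steep} and Lemma \ref{lem:steep}, $h_\eps$ is a test function at $x$. This is impossible, since $w$ is a viscosity supersolution and $\Delta_\p h_\eps>0$. Thus $h_\eps\le w$. Testing the equations with $h_\eps-h_0$, as in the proof of Lemma \ref{lem:stab}, shows that $h_\eps\to h_0$ in $L^1(B)$ as $\eps\to0$. Hence $w=h_0$ in $B$.

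\smallskip
\emph{Step 3: halving the weight.}
Call a pair $(B(x,r),\lambda)$ \emph{admissible} if
\[
B(x,4r)\Subset G,\qquad r^M\le\lambda\le r^{-M},\qquad\osc_{B(x,4r)}w\le\lambda r ,
\]
and define its \emph{weight} to be $r^{n-1}\lambda^{\p-1}$. If $r$ is small, the rescaling $\tilde w$ is a subsolution of \eqref{eq:rescaled} with $\tilde g=0$, with $\frac12\le a\le2$, and with oscillation at most one in $B_4$. Caccioppoli's inequality gives $\int_{B_2}\abs{D\tilde w}^{q(y)}\le C$. Testing with a cutoff function and scaling back, we obtain
\begin{equation}\label{eq:mass}
\mu(B(x,r))\le Cr^{n-1}\lambda^{\p-1}.
\end{equation}

We claim that, for every admissible pair with $r$ below a fixed threshold, the set $\spt\mu\cap B(x,r)$ is covered by the balls of finitely many admissible pairs, with smaller radii and at most half the weight in total.

Suppose that this fails for admissible pairs $(B(x_j,r_j),\lambda_j)$ with $r_j\to0$. By compactness, we may assume that $\tilde w_j\to h$ locally uniformly in $B_4$, where $h$ is $s$-harmonic. Fix $\rho<\frac18$, $z_i$, and $\kappa_i$ as in Lemma \ref{lem:cover}. Thanks to the term $\rho^M$ in $\kappa_i$, the pairs
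\[
\big(B(x_j+r_jz_i,\rho r_j),\ \kappa_i\lambda_j\big)
\]
are admissible for large $j$. Their total weight, divided by the original weight, is
\[
\sum_i\rho^{n-1}a_j(z_i)\kappa_i^{q_j(z_i)-1}\to\sum_i\rho^{n-1}\kappa_i^{s-1}\le\tfrac14 .
\]

The compact set $\ol{B_1}\setminus\bigcup_iB(z_i,\rho)$ has a neighborhood $U\Subset B_2$ in which $\abs{Dh}$ is bounded away from zero. Choose $t>0$ so small that, for all $y\in U$,
\[
t^M\le\abs{Dh(y)}\le t^{-M},\qquad\osc_{z\in B(y,t)}(h(z)-Dh(y)\cdot z)\le\tfrac12\delta\abs{Dh(y)}t .
\]
For large $j$, every ball $B(x_j+r_jy,tr_j)$ with $y\in U$ is then flat with slope $\lambda_jDh(y)$. By Steps 1 and 2, $\mu$ vanishes in $x_j+r_jU$. The balls above therefore cover $\spt\mu\cap B(x_j,r_j)$. This contradiction proves the claim.

Apply the claim $k$ times, and then use \eqref{eq:mass} for each of the resulting balls. For every admissible pair of small radius, we get
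\[
\mu(B(x,r))\le C2^{-k}r^{n-1}\lambda^{\p-1}\qquad\text{for all }k,
\]
and hence $\mu(B(x,r))=0$. Since $w$ is bounded and $M>1$, the pair $(B(x,r),r^{-M})$ is admissible for every $x\in G$ and all small $r$. Thus $\mu=0$.
\end{proof}

\section{Necessity of the Dini condition}\label{sec:sharp}

Our examples are planar; in higher dimensions one adds dummy variables. They use smooth maps $\Psi=(\Psi_1,\Psi_2)$ with
\begin{equation}\label{eq:orth}
D\Psi_1\cdot D\Psi_2=0,\qquad\det D\Psi>0 .
\end{equation}
For such a map,
\begin{equation}\label{eq:conj}
\frac{\abs{D\Psi_2}}{\abs{D\Psi_1}}D\Psi_1=(\partial_2\Psi_2,-\partial_1\Psi_2),
\end{equation}
and this field is divergence free. Let $Q_0=[-1,1]^2$. Fix an even function $\zeta\in C_0^\infty(-\frac78,\frac78)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac34,\frac34]$.

The following map reduces both the gradient and the flux in $\frac12Q_0$, and has no effect outside $Q_0$.

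\begin{lemma}\label{lem:block}
For small $t,t'\ge0$, there is a smooth diffeomorphism $\Psi$ of $\R^2$ satisfying \eqref{eq:orth} such that $\Psi(x)=x$ outside $\frac78Q_0$,
\[
\Psi(x)=(e^{-t}x_1,e^{-t'}x_2)\quad\text{in }\tfrac12Q_0,\qquad\text{and}\qquad\|\Psi-\mathrm{id}\|_{C^2}\le C(t+t').
\]
\end{lemma}

\begin{proof}
Put $G(x)=e^{-t'\zeta(x_1)}x_2$. Using characteristics, solve
\[
\partial_2F-t'\zeta'(x_1)x_2\,\partial_1F=0,\qquad F(x_1,0)=e^{-t\zeta(x_1)}x_1 .
\]
Then $DF\cdot DG=0$, the function $F$ is odd in $x_1$, and $F=e^{-t\zeta(x_1)}x_1$ wherever $\zeta'(x_1)=0$. Define
\[
\Psi_1=x_1+\zeta(x_2)(F-x_1).
\]
This function is odd in $x_1$, equals $x_1$ outside $\frac78Q_0$, and equals $e^{-t}x_1$ in $\frac12Q_0$.

For small $t,t'$, the gradient lines of $\Psi_1$ are the graphs of the solutions of $dx_2/dx_1=\partial_2\Psi_1/\partial_1\Psi_1$. Let $\Psi_2$ be constant on these lines and equal to $x_2$ for $x_1\le-1$. The right side of the differential equation is odd in $x_1$, so its solutions are even. It follows that $\Psi_2=x_2$ outside $\frac78Q_0$. The lines that meet $\frac12Q_0$ stay in $\{\abs{x_2}<\frac34\}$, where $\Psi_1=F$. So $G$ is constant on them, and $\Psi_2=G=e^{-t'}x_2$ in $\frac12Q_0$.

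The map $\Psi$ is smooth in $(x,t,t')$ and is the identity for $t=t'=0$. This gives the $C^2$ bound, and hence the remaining assertions.
\end{proof}

A second device concentrates a source term on small separated squares. Take $\chi\in C_0^\infty(-\frac14,\frac14)$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(t-j/4)=1$. Take a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,-\frac14]$ and $\vartheta=1$ on $[\frac14,\infty)$. Define a smooth staircase by $\varsigma(t)=27(l+\vartheta(t-27l))$ for $\abs{t-27l}\le\frac{27}2$, $l\in\mathbb Z$, and put
\[
\Gamma(x)=\sum_{j\in\mathbb Z}\chi(x_2-j/4)\big(3j+\varsigma(x_1-3j)\big),\qquad
\mathcal L=\{(3j+27l,\,j/4)\colon j,l\in\mathbb Z\}.
\]
Then $\abs{\Gamma-x_1}\le27$ and $\abs{D\Gamma}\le C_1$ for an absolute constant $C_1$. The derivative $\partial_1\Gamma$ vanishes outside the squares $c+\frac14Q_0$, $c\in\mathcal L$. The larger squares $c+Q_0$ are pairwise disjoint. We fix $N=\max\{2700,\,2(1+C_1)\}$.

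\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may replace $\omega(r)$ by $\min\{\omega(r),1/\log(e^2/r)\}$ for $r\le1$, extended as a constant for $r\ge1$. This is still a modulus. It is not Dini, since otherwise \eqref{eq:log} would force it to equal $\omega$ near zero. It now suffices to construct, for every small $\eps>0$, an example with modulus $C\eps\omega$ and $\abs{p-\bar p}\le C\eps$. We may thus normalize $\omega(1)=1$. Below, $C$ depends only on $\bar p$.

The ratio $\omega(r)/r$ is nonincreasing, and it is unbounded because $\omega$ is not Dini. Put $r_0=1$, and choose $r_k$ with $\omega(r_k)=N^kr_k$. Then $r_{k+1}\le r_k/N$ and $\int_{r_{k+1}}^{r_k}\omega(r)r^{-1}\ud r\le N\omega(r_k)$. Consequently,
\begin{equation}\label{eq:diverge}
\sigma_k:=1+t_0+\dots+t_{k-1}\to\infty,\qquad\text{where }t_k=\eps\omega(r_k).
\end{equation}

We construct smooth functions $u_k$ and $p_k$ on $\R^2$, with $Du_k\ne0$, and finite families $\mathcal Q_k$ of disjoint closed squares of side $2r_k$, parallel to the axes, such that:
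\begin{enumerate}
\item[(i)] $\Delta_{p_k(x)}u_k=0$ outside the squares $\frac14Q$, $Q\in\mathcal Q_k$;
\item[(ii)] in each $Q\in\mathcal Q_k$, we have $Du_k=(e^{-\sigma_k},0)$, $\bar p\le p_k\le\bar p+\eps$, and $\abs{Dp_k}\le\Lambda_k:=C_0\eps(N/2)^k$.
\end{enumerate}
We start with $\mathcal Q_0=\{Q_0\}$, $u_0=x_1/e$, and $p_0=\bar p+\eps\vartheta(x_1)\chi(x_2)$, which determines $C_0$. Given the objects at stage $k$, we change the functions only inside the squares $Q\in\mathcal Q_k$. Fix such a square, and move its center to the origin.

\smallskip
\emph{Reducing the gradient.}
Take $\Psi$ from Lemma \ref{lem:block} with $t=t_k$ and $t'=(p_k(0)-1)t_k$. Put $\Phi(x)=r_k\Psi(x/r_k)$, and define in $Q$
\[
u_{k+1}=u_k\circ\Phi,\qquad p^*=1+\frac{\sigma_k(p_k\circ\Phi-1)-\log\abs{D\Phi_2}}{\sigma_k-\log\abs{D\Phi_1}} .
\]
Near $\partial Q$ these functions agree with $u_k$ and $p_k$. With $m=e^{-\sigma_k(p_k-1)}$, formula \eqref{eq:conj} gives
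\[
\abs{Du_{k+1}}^{p^*-2}Du_{k+1}=(m\circ\Phi)\,(\partial_2\Phi_2,-\partial_1\Phi_2).
\]
The divergence of this field is $((\partial_1m)\circ\Phi)\det D\Phi$. By (i) and (ii), $\partial_1m=0$ in $Q\setminus\frac14Q$. So for small $\eps$ the divergence vanishes in $Q\setminus\frac13Q$. The $C^2$ bound for $\Psi$ gives
\begin{equation}\label{eq:outer}
\abs{p^*-p_k}\le C\eps\omega(r_k),\qquad\abs{Dp^*}\le C\eps N^k\qquad\text{in }Q .
\end{equation}
In $\frac12Q$ we have
\[
Du_{k+1}=(e^{-\sigma_{k+1}},0),\qquad p^*=\frac{\sigma_k\,p_k\circ\Phi+t_k\,p_k(0)}{\sigma_k+t_k}.
\]
Thus, in $\frac12Q$, the values of $p^*$ lie in the interval $p_k(Q)$, and $\abs{Dp^*}\le\Lambda_k$. Moreover, $\partial_1p^*=0$ in $\frac12Q\setminus\frac13Q$.

\smallskip
\emph{Concentrating the source.}
With $r=r_{k+1}$, set
\[
p_{k+1}(x)=p^*(r\Gamma(x/r),x_2)\quad\text{in }\tfrac5{12}Q,\qquad p_{k+1}=p^*\quad\text{in }Q\setminus\tfrac5{12}Q .
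\]
Since $\abs{r\Gamma(x/r)-x_1}\le r_k/100$ and $\partial_1p^*=0$ in $\frac12Q\setminus\frac13Q$, we have $p_{k+1}=p^*$ outside $\frac38Q$. In particular, $p_{k+1}$ is smooth. Let the members of $\mathcal Q_{k+1}$ in $Q$ be those squares $r(c+Q_0)$, $c\in\mathcal L$, which meet $\frac38Q$. They lie in $\frac12Q$.

In $\frac12Q$ the equation for $u_{k+1}$ reduces to $\partial_1p_{k+1}=0$. Hence the support property of $\partial_1\Gamma$ gives (i) for $k+1$. Also in $\frac12Q$, the values of $p_{k+1}$ lie in $p_k(Q)$, and $\abs{Dp_{k+1}}\le(1+C_1)\Lambda_k\le\Lambda_{k+1}$. This gives (ii), as well as
\begin{equation}\label{eq:inner}
\abs{p_{k+1}-p_k}\le3r_k\Lambda_k\le C\eps2^{-k}\omega(r_k)\qquad\text{in }\tfrac12Q .
\end{equation}

\smallskip
\emph{Passing to the limit.}
Let $S_k$ be the union of the squares in $\mathcal Q_k$, and let $K=\bigcap_kS_k$. The set $K$ has measure zero, since $\abs{S_{k+1}}\le\abs{S_k}/4$. For $l\ge k$, we have $(u_l,p_l)=(u_k,p_k)$ outside $S_k$, and $\abs{Du_l}\le2e^{-\sigma_k}$ in $S_k$. By \eqref{eq:diverge}, the functions $u_k$ converge in $C^1$ to a function $u$ with $\{Du=0\}=K$.

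At a given point $x$, the increment $p_{i+1}(x)-p_i(x)$ obeys \eqref{eq:inner} if $x\in S_{i+1}$, and it vanishes if $x\notin S_i$. There is at most one other index $i$, and for it the increment is at most $C\eps\omega(r_i)$, by \eqref{eq:outer} and \eqref{eq:inner}. Hence $p_k$ converges uniformly to a function $p$, and
\[
\abs{p-p_k}\le C\eps\omega(r_k),\qquad\abs{Dp_k}\le C\eps N^k\qquad\text{in }\R^2 .
\]
In particular, $\abs{p-\bar p}\le C\eps$. If $r_{k+1}<d=\abs{x-y}\le r_k$, then $N^kd\le\omega(d)$, and so
\[
\abs{p(x)-p(y)}\le C\eps\big(\omega(r_{k+1})+N^{k+1}d\big)\le C\eps\omega(d).
\]
Thus $p$ has modulus $C\eps\omega$, and (a) follows from (i).

A test function can touch $u$ only outside $K$. There $p$ is smooth and $u$ is a classical solution, so Theorem \ref{thm:main}, applied locally, shows that $u$ is a viscosity solution. On the other hand, $(u,p)=(u_0,p_0)$ outside $Q_0$. The flux of the continuous field $A_\p(Du)$ through $\partial(2Q_0)$ is therefore
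\[
e^{1-\bar p}\int_{-2}^2\big(e^{-\eps\chi(x_2)}-1\big)\ud x_2\ne0 .
\]
So $u$ is not a weak solution, which proves (b). The last assertion follows from Theorem \ref{thm:pot}.
\end{proof}

\section{An application: removability of a level set}

\begin{theorem}\label{thm:rado}
Let $p$ be Dini continuous. If $u\in C^1(\Om)$ is a weak solution of \eqref{eq:main} in $\{u\ne0\}$, then it is a weak solution in $\Om$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:equiv}, it suffices to verify the equation near a point where $u=0$ and $Du\ne0$. Let $\phi$ be smooth and supported close to such a point. Let $\gamma$ be a smooth function on $\R$ which vanishes near zero and equals one outside $[-1,1]$. Test the equation with $\phi\,\gamma(u/\eps)$. The coarea formula gives
\[
\int\gamma(u/\eps)A_\p(Du)\cdot D\phi\ud x=-\int_{-1}^1\gamma'(t)\Theta(\eps t)\ud t,
\]
where $\Theta(t)=\int_{\{u=t\}}\phi\abs{Du}^{\p-1}\ud S$. The function $\Theta$ is continuous by the implicit function theorem, and $\int\gamma'=0$. Let $\eps\to0$.
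\end{proof}

Continuity of the exponent is not enough.

\begin{theorem}\label{thm:norado}
There are a log-H\"older continuous exponent $p\colon\R^n\to[\frac32,\frac52]$ and a nonnegative function in $C^1(\R^n)$ which is a weak solution of \eqref{eq:main} outside its zero set, but not in $\R^n$.
\end{theorem}

\begin{proof}
We first find $\rho,\kappa\in(0,1)$ and a smooth map $\Psi$ satisfying \eqref{eq:orth} such that:
\begin{enumerate}
\item[(i)] $\Psi-\mathrm{id}$ is $2\pi$-periodic in $x_2$ and vanishes for $\abs{x_1}\ge\frac78$, and $\abs{D\Psi-I}\le\frac1{10}$;
\item[(ii)] $\Psi$ is holomorphic near the set $\{\abs{\Psi_1}\le\rho\}$, and $\abs{\Psi'}\le\kappa$ on this set.
\end{enumerate}
For small $\tau>0$, define an entire function $f$ by
\[
f(0)=0,\qquad f'(z)=ce^{\tau\sinh z},\qquad \frac1c=\frac1{2\pi}\int_0^{2\pi}\cos(\tau\sin t)\ud t<1 .
\]
Then $f(z+2\pi i)=f(z)+2\pi i$, $f(\bar z)=\ol{f(z)}$, and $\abs{f'}=c>1$ on the imaginary axis. As $\tau\to0$, $f$ tends smoothly to the identity in vertical strips. It therefore has an inverse $g=g_1+ig_2$ in $\{\abs{x_1}\le1\}$ with the same symmetries.

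Put $F=x_1+\zeta(2x_1)(g_1-x_1)$. Let $G$ be constant on the gradient lines of $F$ and equal to $g_2$ on $\{x_1=0\}$. Then $(F,G)=g$ for $\abs{x_1}\le\frac38$, and $\partial_1G=0$ for $\abs{x_1}\ge\frac7{16}$. Moreover, $G-x_2$ is odd and $2\pi$-periodic in $x_2$. Now put
\[
\Psi_2=x_2+\zeta(x_1)(G-x_2),
\]
and let $\Psi_1$ be constant on the gradient lines of $\Psi_2$ and equal to $F$ on $\{x_2=0\}$.

These lines solve $dx_1/dx_2=\partial_1\Psi_2/\partial_2\Psi_2$, whose right side is odd and $2\pi$-periodic in $x_2$. Every solution is even, so it takes equal values at $\pm\pi$ and is periodic. Hence $\Psi_1$ is periodic. The lines $x_1=\pm\frac12$ are gradient lines, and between them $\Psi=(F,G)$. For $\abs{x_1}\ge\frac78$, $\Psi$ is the identity. As $\tau\to0$, $\Psi$ tends smoothly to the identity, so (i) holds for small $\tau$. The curve $\{\Psi_1=0\}$ then lies in $\{\abs{x_1}<\frac38\}$, where $\Psi=g$, and $\abs{g'}=1/c$ on this curve. This gives (ii).

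Define
\[
\Phi^0=\mathrm{id},\qquad\Phi^{k+1}=\rho^k\Psi(\rho^{-k}\Phi^k),\qquad E_k=\{\abs{\Phi^k_1}\le\rho^k\}.
\]
Outside $E_k$ we have $\Phi^{k+1}=\Phi^k$, so $E_{k+1}\subset E_k$. By (ii) and induction, $\Phi^k$ is holomorphic near $E_k$, and $\abs{D\Phi^k}\le\kappa^k$ on $E_k$. Precomposition with a conformal map preserves \eqref{eq:orth} and the ratio of the lengths of the two gradients. Hence each $\Phi^k$ satisfies \eqref{eq:orth}, and
\[
b_k:=\abs{D\Phi_2^k}/\abs{D\Phi_1^k}\in[\tfrac9{11},\tfrac{11}9],\qquad\abs{D\Phi^l}\le2\kappa^k\quad\text{on }E_k\text{ for }l\ge k .
\]
Put
\[
u_k=e^{-2}\Phi_1^k,\qquad p_k=2+\frac{\log b_k}{\log\abs{Du_k}} .
\]
Since $\abs{Du_k}\le1/e$, we have $\abs{p_k-2}\le\frac12$. Also $\abs{Du_k}^{p_k-2}=b_k$, so $\Delta_{p_k(x)}u_k=0$ by \eqref{eq:conj}.

For $l\ge k$, we have $(u_l,p_l)=(u_k,p_k)$ outside $E_k$, and $\abs{p_l-2}\le C/(k+1)$ on $E_k$. Thus $u_k\to u$ in $C^1$, and $p_k\to p$ uniformly with $\abs{p-p_k}\le C/(k+1)$. By the chain rule, $\abs{D\Phi^k}$, $\abs{(D\Phi^k)^{-1}}$, and $\abs{D^2\Phi^k}$ grow at most exponentially in $k$. Hence $\abs{Dp_k}\le\Lambda^k$ for some $\Lambda>1$, and
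\[
\abs{p(x)-p(y)}\le\frac C{k+1}+\Lambda^k\abs{x-y}\qquad\text{for all }k .
\]
Choosing $k$ so that $\Lambda^k\approx\abs{x-y}^{-1/2}$ shows that $p$ is log-H\"older continuous.

On $E=\bigcap_kE_k$, both $u$ and $Du$ vanish. Outside $E$, the function $u$ is nonzero and solves \eqref{eq:main}. Therefore $u_+=\max\{u,0\}$ belongs to $C^1$ and is a solution outside its zero set. The bounded continuous field $A_\p(Du_+)$ vanishes for $x_1\le-1$ and equals $(e^{-2},0)$ for $x_1\ge1$. Its flux through the boundary of $[-1,1]\times[-R,R]$ is $2e^{-2}R+O(1)$, which is nonzero for large $R$. So $u_+$ is not a weak solution.
\end{proof}

\begin{remark}
For the equivalence theorem and for the removability of the critical set, Theorem \ref{thm:sharp} shows that the Dini condition is the exact threshold. For level sets, Theorems \ref{thm:rado} and \ref{thm:norado} only place the threshold between Dini and log-H\"older continuity. We do not know whether $\omega(r)\log(1/r)\to0$ suffices there.
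\end{remark}

\end{document}
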